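# A short proof of the Bérard–Helffer counterexamples to the extended Courant property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérard and Helffer showed that a linear combination of the first $n$ Laplace eigenfunctions can have more than $n$ nodal domains on cubes, on the equilateral triangle, and on several cracked surfaces. We give a short, self-contained proof of their theorem. The cube and triangle examples, for both boundary conditions, are a single function: the ground state times $\cos\theta_1+\dots+\cos\theta_n-(n-2)$. All the cracked surfaces are handled by one compactness argument. The same function also gives simplices on which a combination of the first two eigenfunctions has arbitrarily many nodal domains.

## 1. Introduction

For an eigenvalue $\lambda$ of $-\Delta$, let $L(\lambda)$ be the span of the real eigenfunctions with eigenvalue at most $\lambda$. Counting with multiplicity, put
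$$\kappa(\lambda)=1+\#\{\text{eigenvalues}<\lambda\},\qquad N(\lambda)=\dim L(\lambda)\ge\kappa(\lambda).$$
Let $u_1>0$ be a first eigenfunction. Let $\beta(v)$ be the number of nodal domains of $v$, that is, of components of $\{v\ne0\}$.

The *extended Courant property* (ECP) says that $\beta(v)\le\kappa(\lambda)$ for every eigenvalue $\lambda$ and every $v\in L(\lambda)$. It goes back to a footnote in Courant and Hilbert [8, p. 454].

### The theorem

The cracked surfaces are made from the following surfaces $M$, each equipped with two functions $s$ and $y$:

- the rectangle $R=(0,4\pi)\times(0,2\pi)$, with coordinates $(x,y)$ and $s=x$;
- the torus $\mathbb R^2/(4\pi\mathbb Z\times2\pi\mathbb Z)$, with coordinates $(x,y)$, $|x|\le2\pi$, and $s=|x|$;
- the unit sphere, with colatitude $s$ and longitude $y$;
- the unit disc, with polar coordinates $(r,y)$ and $s=1-r$.

Fix distinct positions $y_1,\dots,y_m$. Let $M'$ be $M$ minus the cracks $\{y=y_j,\ s\le a_j\}$, of depths $0<a_j<1$. We impose the Neumann condition on the cracks and on $\partial M$. For the rectangle with $m=1$ and $y_1=\pi$, we also allow the Dirichlet condition on $\partial R$.

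**Theorem 1** (Bérard–Helffer [1]).

**(a)** *The ECP fails for the $n$-dimensional cube, with the Dirichlet condition if $n\ge3$ and with the Neumann condition if $n\ge4$.*

**(b)** *The ECP fails for the equilateral triangle, with either condition: a combination of a first and a second eigenfunction has three nodal domains.*

**(c)** *If the depths are small enough, $M'$ has an eigenvalue $\lambda$ and a function $v\in L(\lambda)$ as follows.*

| $M$ | index of $\lambda$ | $\beta(v)$ | ECP fails for |
|---|---|---|---|
| rectangle | $\kappa=N=2$ | $m+2$ | $m\ge1$ |
| torus | $\kappa=2,\ N=3$ | $m+1$ | $m\ge2$ |
| sphere | $N\le4$ | $m+1$ | $m\ge4$ |
| disc | $N\le6$ | $m+1$ | $m\ge6$ |

*On the rectangle with distinct depths, $\beta$ takes each of the values $2,\dots,m+2$ on $L(\lambda)$.*

This covers all the main examples announced in [1, §1.2]: Propositions 2.1, 2.2, 3.1, 3.3, 4.2, 5.1 and 6.1, and Remarks 4.3, 4.5 and 6.2(1).

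We make no claim about the side statement [1, Prop. 2.3] on boxes close to the 3-cube. The argument for the cube does not give it, because on a generic such box the function with nine nodal domains involves the simple tenth eigenvalue.

### Previous work

As Arnold observed, Viro's real algebraic surfaces [12] disprove the ECP on $\mathbb{RP}^3$. Gladwell and Zhu [9] found numerical counterexamples in the plane.

After [1] came counterexamples on the equilateral rhombus [2], on smooth convex domains [3], and on subequilateral triangles and regular polygons [4], all with the Neumann condition. Specially constructed metrics on the torus and the sphere even allow infinitely many nodal domains [4, 5]. These papers treat other domains or metrics, and I know of no proof of Theorem 1 besides the original one.

That proof treats the examples separately.

- For the triangle, it quotes the spectrum from [6] and derives explicit eigenfunctions in an appendix on the root system $A_2$. The Dirichlet case rests on an identity which the authors call "quite puzzling". They verify it by expanding in Chebyshev polynomials and factoring a quintic in two variables.
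- For cubes, it uses two eigenvalue tables and a Chebyshev change of variables.
- For the cracked rectangle, it quotes four propositions of Dauge and Helffer [7]. It appeals to their analogues for the torus and the sphere.

### What is new

The examples are those of [1]. The proof is simplified in three ways.

1. The four convex examples become one function, whose nodal domains are separated by the one-line inequality (1) below. The cube, already the shortest case, needs no tables.
2. The triangle is treated from scratch, including its spectrum, for both boundary conditions at once. The puzzling identity becomes one column operation in a determinant.
3. The results of [7] are replaced by one short lemma, proved here for all four surfaces together.

The tools are Fourier series, Rellich's theorem, the Rayleigh principle, and the textbook spectra of boxes, flat tori, the sphere and the disc.

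Several ingredients are classical. Writing Lamé's eigenfunctions of the triangle as symmetric and alternating exponential sums appears in [6, 10]; see [11] for a tetrahedron. Identity (2) is the simplest case of the bialternant formula for Schur functions, and such quotients are studied in [10]. The lemma in §4 uses the standard weak compactness argument for monotone families of quadratic forms.

The method also gives the following result, which appears to be new.

**Theorem 2.** *Let $h\ge1$ be odd and $n\ge3h^2$. There is an $(n-1)$-dimensional simplex on which, with either boundary condition, a combination of a first and a second eigenfunction has at least $h+2$ nodal domains.*

Gladwell and Zhu conjectured that combinations of the first two Dirichlet eigenfunctions can have arbitrarily many nodal domains (see [1, §1.1]). The unbounded examples in [1] use Neumann cracks. Theorem 2 allows the pure Dirichlet condition on convex domains, at the price of growing dimension.

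Sections 2–4 prove Theorem 1. Section 5 contains by-products and is not needed for it.

## 2. One function, and the cube

Put
$$F(\theta)=\cos\theta_1+\dots+\cos\theta_n-(n-2).$$
Since every cosine is at most $1$,
$$F(\theta)\le0\quad\text{whenever some }\theta_j\equiv\pi\pmod{2\pi}.\tag{1}$$
So no positive nodal domain of $F$ crosses a *wall* $\theta_j=\pi$. In both (a) and (b) the counterexample is $u_1F$, which has the same nodal domains as $F$.

Write $\delta=0$ for the Neumann condition and $\delta=1$ for the Dirichlet condition.

**Proof of (a).** The walls cut the cube $Q=(0,2\pi)^n$ into $2^n$ smaller cubes. Each has a vertex of $Q$ as a corner, and $F=2$ there. Also $F<0$ at the centre of $Q$. Hence $\beta(F)\ge2^n+1$.

The eigenfunctions of $Q$ are $\prod_j\cos(k_j\theta_j/2)$ if $\delta=0$ and $\prod_j\sin(k_j\theta_j/2)$ if $\delta=1$. Here the $k_j\ge\delta$ are integers, and the eigenvalue is $|k|^2/4$. Let $\lambda$ be the eigenvalue for $k=(\delta+2,\delta,\dots,\delta)$. Then $u_1F\in L(\lambda)$. This is clear for $\delta=0$, and for $\delta=1$ it follows from
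$$2\sin(t/2)\cos t=\sin(3t/2)-\sin(t/2).$$

Every $k$ with eigenvalue less than $\lambda$ lies in $\{\delta,\delta+1\}^n$. The point $(\delta+1,\dots,\delta+1)$ has eigenvalue at least $\lambda$ when $n(2\delta+1)\ge4\delta+4$, that is, when $n\ge4-\delta$. For such $n$ we get $\kappa(\lambda)\le2^n<\beta(u_1F)$. ∎

## 3. The equilateral triangle

**Proof of (b).** Take $n=3$. In the plane $P=\{\theta_1+\theta_2+\theta_3=\pi\}$, let
$$T=\{\theta_1<\theta_2<\theta_3<\theta_1+2\pi\}.$$
This is the equilateral triangle with vertices
$$A=\tfrac\pi3(1,1,1),\qquad B=\tfrac\pi3(-1,-1,5),\qquad C=\tfrac\pi3(-3,3,3).$$
We have $F(A)=F(B)=\frac12$ and $F(C)=-4$, and the wall $\theta_3=\pi$ separates $A$ from $B$. Hence $\beta(F)\ge3$. It remains to show that $u_1\sum_j\cos\theta_j$ is a second eigenfunction.

*Step 1: a complete system of eigenfunctions.* Put $z_j=e^{i\theta_j}$. For $k\in\mathbb Z^3$, let $[k]$ be the permanent (if $\delta=0$) or the determinant (if $\delta=1$) of the matrix $(z_j^{k_l})_{j,l}$. On $P$ we have $-\Delta[k]=E(k)[k]$, where
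$$E(k)=\tfrac13\sum_{i<j}(k_i-k_j)^2$$
is the squared length of the component of $k$ parallel to $P$. Reflection in a side of $T$ exchanges two of the $z_j$. So $[k]$ is even ($\delta=0$) or odd ($\delta=1$) across each side, and satisfies the boundary condition.

A point $\theta\in T$ is determined by the unordered set of the three distinct numbers $z_j$. Indeed, list all their real arguments in increasing order. Then $\theta$ consists of three consecutive terms with sum $\pi$, and the sum of three consecutive terms increases strictly along the list.

So the six copies of $T$ obtained by permuting the $z_j$ are embedded and disjoint in the flat torus $\{|z_j|=1,\ z_1z_2z_3=-1\}$. Every $f\in L^2(T)$ therefore extends to a symmetric ($\delta=0$) or alternating ($\delta=1$) function on this torus. The Fourier series of the extension is a series in the $[k]$. Thus the $[k]$ span a dense subspace of $L^2(T)$.

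*Step 2: the two lowest eigenvalues.* Permuting the entries of $k$, or adding $(1,1,1)$ to $k$, changes $[k]$ at most by a sign. A determinant with two equal columns vanishes. So we may take
$$k=(0,p,p+q),\qquad p,q\ge\delta,\qquad E(k)=\tfrac23(p^2+pq+q^2).$$
The least value of $E$ occurs only at $(p,q)=(\delta,\delta)$, and the next value occurs at $(\delta,\delta+1)$.

Put $Z=z_1+z_2+z_3$. For $\delta=0$ the two corresponding functions are $6$ and $2Z$. For $\delta=1$ they are the Vandermonde determinant $[0,1,2]$, which has no zero in $T$, and
$$[0,1,3]=Z\cdot[0,1,2].\tag{2}$$
To see (2), note that each $z_j$ is a root of $(X-z_1)(X-z_2)(X-z_3)$. Hence the column $(z_j^3)$ equals $Z\cdot(z_j^2)$ plus a combination of the columns $(1)$ and $(z_j)$.

In both cases, therefore, $u_1Z$ is a complex eigenfunction for the second eigenvalue. Its real part is $u_1\sum_j\cos\theta_j$. ∎

The number of nodal domains is exactly three. On $P$ we have the elementary identity $F=4\prod_j\sin(\theta_j/2)$, so the nodal set in $T$ consists of the two disjoint chords $\theta_1=0$ and $\theta_2=0$.

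## 4. Cracks

The eigenvalue problem on $M'$ is defined by the form $\int|\nabla f|^2$ on $H^1(M')$, with zero trace on $\partial R$ in the Dirichlet case. Finitely many further cuts divide $M'$ into Lipschitz pieces, so Rellich's theorem and Green's formula hold on $M'$.

**Lemma.** *Fix $\lambda$. If the depths are small enough, then $M'$ has no more eigenvalues $\le\lambda$ than $M$ has.*

*Proof.* Let $V_a$ be the form domain when all depths equal $a\le\frac12$, and let $V_0$ be the form domain of $M$. These are closed subspaces of $V_{1/2}$, increasing with $a$.

First, $\bigcap_{a>0}V_a=V_0$. A function $f$ in the intersection has an $L^2$ weak gradient on $M$ minus a finite set. To see that this is its weak gradient on all of $M$, cut off a test function within the $\varepsilon$-neighbourhood $U_\varepsilon$ of that set. The extra term in the integration by parts is
$$O\Big(\varepsilon^{-1}\int_{U_\varepsilon}|f|\Big)=O\big(\|f\|_{L^2(U_\varepsilon)}\big)\to0 .$$

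Now suppose that the lemma fails for surfaces $M_i'$ whose depths tend to $0$. By counting dimensions, there are $f_i\in L_{M_i'}(\lambda)$ with
$$\|f_i\|_{L^2}=1,\qquad f_i\perp L_M(\lambda),\qquad \int|\nabla f_i|^2\le\lambda .$$
A subsequence converges weakly in $V_{1/2}$ and strongly in $L^2$. Its limit $f$ has the same three properties. Each $V_a$ with $a>0$ is weakly closed and contains all but finitely many $f_i$, so $f\in V_0$. This contradicts the Rayleigh principle on $M$. ∎

**Proof of (c).** The uncracked surface $M$ has an eigenfunction $u=u_1\,g(s)$, with $g$ strictly monotone on the range of $s$:

| $M$ | $u_1$ | $g(s)$ | $\lambda$ | $N_M(\lambda)$ |
|---|---|---|---|---|
| rectangle, Neumann | $1$ | $\cos(s/4)$ | $1/16$ | $2$ |
| rectangle, Dirichlet | $\sin\frac x4\sin\frac y2$ | $\cos(s/4)$ | $1/2$ | $2$ |
| torus | $1$ | $\cos(s/2)$ | $1/4$ | $3$ |
| sphere | $1$ | $\cos s$ | $2$ | $4$ |
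| disc | $1$ | $J_0(\rho(1-s))$ | $\rho^2$ | $6$ |

Here $\rho=3.83\ldots$ is the first positive zero of $J_0'$. The smaller eigenvalues of the disc are $0$ and the double eigenvalues $(1.84\ldots)^2$ and $(3.05\ldots)^2$ [13, Table 9.5].

The normal derivatives of $u_1$ and $u$ vanish on the cracks, because their $y$-derivatives do. So both remain eigenfunctions on $M'$, as does $\sin(x/2)$ on the torus. Together with the lemma, this gives the indices stated in (c).

For $0<t<1$, the function $v=u-g(t)u_1$ lies in $L(\lambda)$ and vanishes exactly on $\{s=t\}$. The region $\{s>t\}$ remains connected in $M'$. For $t=\min_ja_j$, the cracks cut $\{s<t\}$ into $m+1$ pieces on the rectangle and into $m$ pieces on the other surfaces. This gives the stated values of $\beta(v)$.

On the rectangle, a general $t$ gives $\beta(v)=2+\#\{j:a_j\ge t\}$, which proves the last assertion. ∎

This completes the proof of Theorem 1.

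## 5. Two by-products

### Proof of Theorem 2

Take the simplex
$$S=\{\theta\in\mathbb R^n:\ \theta_1+\dots+\theta_n=\pi,\ \ \theta_1<\dots<\theta_n<\theta_1+2\pi\}.$$
Step 1 of §3 holds with $n$ variables in place of three. It gives a complete system $[k]$ with $k_1=0$, gaps $k_{p+1}-k_p\ge\delta$, and eigenvalues $E(k)=\frac1n\sum_{i<j}(k_j-k_i)^2$.

The function $E$ increases strictly with each gap, so it is least when all gaps equal $\delta$. Raising the $p$-th gap to $\delta+1$ adds
$$\frac1n\sum_{i\le p<j}\big(2\delta(j-i)+1\big)=\frac{p(n-p)(\delta n+1)}{n},$$
which is minimal for $p=n-1$. So a second eigenfunction is obtained by raising the last exponent by one. As in §3, this multiplies the ground state by $z_1+\dots+z_n$, up to a constant. Hence $u_1F$ is a combination of a first and a second eigenfunction.

By (1), no $z_j$ equals $-1$ on $\{F>0\}$. So the sum of principal arguments $W=\sum_j\operatorname{Arg}z_j$ is continuous there. It takes values in $\pi+2\pi\mathbb Z$, and is therefore constant on each positive nodal domain.

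The vertices of $S$ are the points $(t,\dots,t,t+2\pi,\dots,t+2\pi)$ with $p$ entries $t+2\pi$, where $0\le p<n$ and $t=(1-2p)\pi/n$. At a vertex all the $z_j$ equal the same $n$-th root of $-1$, and every such root occurs.

Let $\ell$ be odd with $|\ell|\le h$. Near the vertex where $z_j=e^{i\pi\ell/n}$ we have $W=\pi\ell$. At that vertex,
$$F=2-n\Big(1-\cos\frac{\pi\ell}{n}\Big)\ge2-\frac{\pi^2\ell^2}{2n}\ge2-\frac{\pi^2}{6}>0 .$$
The $h+1$ values of $\ell$ thus give $h+1$ different positive nodal domains. Finally, $F<0$ near any vertex where $\operatorname{Re}z_j\le0$. ∎

### An explicit crack length

In [1] the rectangle with the crack $(0,a]\times\{\pi\}$ is defined for $0<a\le1$, and the argument is given for sufficiently small $a$. In fact *the ECP fails for every $0<a\le1$, with either condition on $\partial R$.*

Only the conclusion of the lemma needs checking. Split functions by parity under $y\mapsto2\pi-y$. Even functions in $H^1(M')$ belong to $H^1(R)$, so the even spectrum is unchanged. An odd function $f$ vanishes on $\{y=\pi,\ x>1\}$. The one-dimensional Poincaré inequality in $y$ then gives
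$$\int_{x>1}f^2\le c\int f_y^2,$$
with $c=4$ in the Neumann case and $c=1$ in the Dirichlet case. For $0<x<1$, the Cauchy–Schwarz inequality gives
$$f(x,y)^2\le2f(x+1,y)^2+2\int_0^2f_x(\xi,y)^2\,d\xi\qquad\text{(Neumann)},$$
$$f(x,y)^2\le\int_0^1f_x(\xi,y)^2\,d\xi\qquad\text{(Dirichlet)}.$$
Integrating, we get $\int f^2\le12\int|\nabla f|^2$ and $\int f^2\le\int|\nabla f|^2$, respectively. So the odd eigenvalues are at least $\frac1{12}>\frac1{16}$ in the Neumann case and at least $1>\frac12$ in the Dirichlet case. ∎
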